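\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\title[Line bundles on toric Fano stacks]
{On strong exceptional collections of line bundles on toric Fano stacks of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A full strong exceptional collection of line bundles describes the derived category of a variety or a stack by a finite quiver with relations. King \cite{King} conjectured that every smooth complete toric variety has such a collection, and Hille and Perling \cite{HP} found a surface which has none. Borisov and Hua \cite[Conjecture 3.14]{BH} then proposed that the statement holds for all smooth toric Deligne--Mumford stacks with nef anticanonical class. They proved it for Fano stacks of dimension at most two and for Fano stacks of Picard number at most two. Ishii and Ueda \cite{IU} settled the whole two-dimensional case by means of dimer models. The statement also holds for smooth toric Fano varieties of dimensions three and four \cite{Uehara, PN}. Efimov \cite{Efimov} showed that it fails for certain Fano varieties of Picard number three, the smallest of his explicit examples having dimension $419$. To our knowledge, the conjecture has remained open in dimension three.

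In this note we show that it is false there. We construct three-dimensional toric Fano stacks of Picard number three, given by explicit lattice octahedra, which have no full strong exceptional collection of line bundles. By the results of \cite{BH}, neither the dimension nor the Picard number can be lowered. The construction gives counterexamples of Picard number three in every dimension $d \ge 3$ (see Theorem \ref{th:main}), so that the conjecture holds in dimension $d$ if and only if $d \le 2$. Our fans have pairwise disjoint primitive collections, and hence the theorem of Costa and Mir\'o-Roig \cite{CM} on varieties with such fans does not extend to stacks. We say nothing about collections which are not strong, or about Orlov's conjecture \cite[\S 1]{Efimov} on strong collections of arbitrary objects.

For the proof, we observe that a collection of maximal length is a fundamental domain for a sublattice of the Picard group $\bZ^3$. This produces three integer-valued functions on $\bZ^3$ whose sum is zero. On a wide slab, the vanishing of cohomology forces the $j$-th function to be monotone in the $j$-th direction. Our octahedra are so close to a truncated simplex that it is in fact almost constant in that direction, and a parity argument gives a contradiction. We use the description of forbidden line bundles from \cite{BH}, and we compare the length of a collection with the rank of the Grothendieck group as in \cite{Efimov, Michalek}. The use of a truncated simplex is suggested by an example of \v{S}penko and Van den Bergh \cite{SVdB}, a four-dimensional Gorenstein toric singularity with no non-commutative crepant resolution by modules of rank one.

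\section{Toric Fano stacks and exceptional collections} \label{section:def}

We work over $\bC$, and write $e_1, e_2, \dots$ for the standard basis of any $\bZ^m$. Let $\Delta \subset \bR^d$ be a simplicial lattice polytope containing the origin in its interior, and let $V$ be its set of vertices. The cones over the faces of $\Delta$, with the vertices as the chosen generators of the rays, form a stacky fan in the sense of \cite{BCS}. The associated smooth Deligne--Mumford stack $X$ is called the {\em toric Fano stack} of $\Delta$. Each $v \in V$ determines a divisor $E_v$ on $X$. For a subset $B \subset V$, let $C_B$ be the simplicial complex consisting of the proper faces of $\Delta$ whose vertices lie in $B$.

We need three standard facts, for which we refer to \cite[Propositions 3.3 and 4.1]{BH} and \cite{BHorja}. They are stated in the following form in \cite[\S\S 3--4]{Efimov}.

\begin{prp} \label{prop:standard}
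Let $X$ be the toric Fano stack of $\Delta$.
\begin{enumerate}
\item $\Pic X$ is the quotient of $\bigoplus_{v \in V} \bZ E_v$ by the elements $\sum_v \langle m, v \rangle E_v$ for $m \in \bZ^d$.
\item For $z \in \Pic X$, one has
$$
 H^i(X, \scO(z)) \cong \bigoplus_{(c_v)} \widetilde{H}_{i-1}(C_{\{ v \mid c_v < 0 \}}, \bC),
$$
where the sum runs over all $(c_v) \in \bZ^V$ such that $\sum_v c_v E_v$ represents $z$.
\item $\rk K_0(X)$ is the sum, over the facets of $\Delta$, of the absolute value of the determinant of the vertices of the facet.
\end{enumerate}
\end{prp}

A finite subset $S \subset \Pic X$ is a {\em strong exceptional collection of line bundles} if
$$
 H^i(X, \scO(a - b)) = 0 \qquad \text{for all } a, b \in S \text{ and } i > 0.
$$
Such a set can be ordered to form an exceptional sequence \cite[Remark 3.6]{BH}. It is {\em full} if it generates the bounded derived category of coherent sheaves on $X$. The classes of its members are linearly independent in $K_0(X)$, so that $|S| \le \rk K_0(X)$, and equality holds if $S$ is full.

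As an example, the octahedron with vertices $\pm e_1, \pm e_2, \pm e_3$ gives $X = (\bP^1)^3$. The set $\{0, 1\}^3 \subset \bZ^3 = \Pic X$ is a full strong exceptional collection. It is also a fundamental domain for the sublattice $(2\bZ)^3$, which is generated by the sums of the divisors at opposite vertices.

\section{Octahedra close to a truncated simplex} \label{section:polytope}

Fix $d \ge 3$ and put
$$
 t = d - 2, \qquad \tau = t + 1, \qquad s = 100 t, \qquad k = s + \tau.
$$
Then $k \ge 50 \tau \ge 100$. Fix also a multiple $h$ of $t$ such that
$$
 h \ge 250 k^2.
$$
The indices $i, j, l \in \{1, 2, 3\}$ will be read modulo $3$. Put
$$
 \Phi = (\Phi_1, \Phi_2, \Phi_3) = (h + s + 3 \tau, \ h + \tau, \ h)
$$
and
$$
 w_i = 2 s \, e_{i+1} - t \, e_i - \Phi \in \bZ^3,
$$
and let $P$ be the convex hull of $e_1, e_2, e_3, w_1, w_2, w_3$. All coordinates of $w_1$ are negative, so that the origin lies in the interior of $P$. If the term $t \, e_i$ were omitted, then $P$ would be a truncated simplex with three quadrilateral facets.

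\begin{lmm} \label{lemma:octahedron}
$P$ is an octahedron whose pairs of opposite vertices are $\{e_i, w_i\}$ for $i = 1, 2, 3$.
\end{lmm}

\begin{proof}
The triangles $e_1 e_2 e_3$ and $w_1 w_2 w_3$ lie in two distinct planes on which $x_1 + x_2 + x_3$ is constant, and hence they are facets. Every other facet is the convex hull of the faces of the two triangles on which one linear function is maximal, at least one of these faces being an edge. The function $- x_i$ is maximal on the edge $e_{i+1} e_{i+2}$ of the first triangle and at the single vertex $w_i$ of the second. The function $t x_i - 2 s x_{i+1}$ is maximal at the single vertex $e_i$ of the first triangle and on the edge $w_{i+1} w_{i+2}$ of the second. This accounts for all six edges, and gives the remaining six facets.
\end{proof}

Write $w_j = (w_{j1}, w_{j2}, w_{j3})$. The third coordinate is divisible by $t$, and we put
$$
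 v_j = (w_{j1}, w_{j2}, w_{j3}/t, \dots, w_{j3}/t) \in \bZ^d,
$$
where the last entry is repeated $t$ times. Let $\Delta$ be the convex hull of the union of
$$
 V_1 = \{ e_1, v_1 \}, \qquad V_2 = \{ e_2, v_2 \}, \qquad V_3 = \{ e_3, \dots, e_d, v_3 \}.
$$
It contains the origin in its interior for the same reason as $P$, and it coincides with $P$ when $d = 3$.

Consider the group presented in Proposition \ref{prop:standard}(1) for these $d + 3$ vectors. The relations express each $E_{e_i}$ in terms of the $E_{v_j}$, so that the group is $\bZ^3$ with the basis $\beta_j = E_{v_j}$. Put $\sigma = \beta_1 + \beta_2 + \beta_3$ and
$$
 \alpha_i = - \sum_j w_{ji} \beta_j = \Phi_i \sigma + t \beta_i - 2 s \beta_{i-1}.
$$
Then the classes of $e_1$ and $e_2$ are $\alpha_1$ and $\alpha_2$, and each of $e_3, \dots, e_d$ has the class $\alpha_3 / t$.

\begin{lmm} \label{lemma:faces}
A subset of $V_1 \cup V_2 \cup V_3$ is the vertex set of a proper face of $\Delta$ if and only if it contains none of $V_1, V_2, V_3$. In particular, $\Delta$ is a simplicial polytope with $d + 3$ vertices.
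\end{lmm}

\begin{proof}
We use Gale duality as in \cite[\S 2]{Efimov}. A subset $B$ consists of all the given vectors on some proper face if and only if there is a linear function $f$ which equals $1$ on $B$ and is less than $1$ on the other vectors. Taking the numbers $1 - f(v)$ as coefficients, we see that this holds if and only if the sum of all the classes is a combination with positive real coefficients of the classes of the vectors outside $B$. The same criterion applies to $P$, whose vertices have the classes $\alpha_i$ and $\beta_i$. The sum of all the classes is the same for $P$ and for $\Delta$, and the individual classes agree up to positive factors. Thus the assertion follows from Lemma \ref{lemma:octahedron}.
\end{proof}

From now on, $X$ denotes the toric Fano stack of $\Delta$. We write the elements of $\Pic X = \bZ^3$ in the basis $\beta_1, \beta_2, \beta_3$, and inequalities between them are understood coordinatewise. Put $\gamma_i = \alpha_i + \beta_i$, so that
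\begin{align*}
 \gamma_1 &= h \sigma + (s + 4 \tau, \ s + 3 \tau, \ - s + 3 \tau), \\
 \gamma_2 &= h \sigma + (- 2 s + \tau, \ 2 \tau, \ \tau), \\
 \gamma_3 &= h \sigma + (0, \ - 2 s, \ \tau).
\end{align*}
For $n \in \bZ^3$, we write $\gamma(n) = \sum_i n_i \gamma_i$. Then we have
\begin{equation} \label{eq:error}
 \| \gamma(n) - (n_1 + n_2 + n_3) h \sigma \|_\infty \le 2 k \| n \|_1.
\end{equation}
The differences
\begin{align*}
 p &= \gamma_1 - \gamma_2 = (3 k, \ k, \ - (k - 3 \tau)), \\
 q &= \gamma_2 - \gamma_3 = (- (2 k - 3 \tau), \ 2 k, \ 0)
\end{align*}
do not depend on $h$. Define positive integers
\begin{gather*}
 L_1 = (8 k - 3 \tau)(2 k - 3 \tau), \qquad
 L_2 = 2 k (8 k - 3 \tau), \\
 L_3 = (2 k - 3 \tau)(2 k - 6 \tau).
\end{gather*}
They satisfy $3 k^2 \le L_j \le 16 k^2$ and
\begin{equation} \label{eq:long}
\begin{split}
 L_2 \beta_2 - L_1 \beta_1 &= (8 k - 3 \tau) \, q, \\
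 L_3 \beta_3 - L_1 \beta_1 &= - (2 k - 3 \tau)(2 p - q).
\end{split}
\end{equation}
It follows that the linear function
$$
 \ell(x) = \frac{x_1}{L_1} + \frac{x_2}{L_2} + \frac{x_3}{L_3}
$$
vanishes at $p$ and $q$. Hence it takes a common value $\lambda$ at $\gamma_1, \gamma_2, \gamma_3$, and
\begin{equation} \label{eq:lambda}
 \lambda \ge (h - 2 k) \, \ell(\sigma) > 0.
\end{equation}
Since $p$ and $q$ are linearly independent, the lattice $\Lambda = \bZ \gamma_1 + \bZ \gamma_2 + \bZ \gamma_3$ has finite index in $\bZ^3$.

\begin{lmm} \label{lemma:rank}
One has $\rk K_0(X) \ge [\bZ^3 : \Lambda]$.
\end{lmm}

\begin{proof}
Let $A$ be the matrix with rows $\alpha_1, \alpha_2, \alpha_3$, and let $A_J$ be its principal submatrix for $J \subset \{1, 2, 3\}$. By Lemma \ref{lemma:faces}, a facet of $\Delta$ omits exactly one vertex from each $V_i$. Consider the facets which contain $v_j$ precisely for $j \in J$. If $3 \notin J$, there is one such facet, with determinant $\pm \det A_J$. If $3 \in J$, there are $t$ of them, each with determinant $\pm \det A_J / t$. Thus Proposition \ref{prop:standard}(3) gives
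$$
 \rk K_0(X) = \sum_J |\det A_J| \ge |\det (1 + A)| = [\bZ^3 : \Lambda]. \qedhere
$$
\end{proof}

\section{Exceptional collections as fundamental domains} \label{section:domain}

The {\em positive support} of $a \in \bZ^3$ is the set $\{ i \mid a_i > 0 \}$. Let $\scF \subset \Pic X$ be the set of the elements
$$
 \sum_i a_i \alpha_i + \sum_i b_i \beta_i
$$
such that $a, b \in \bZ^3$ have the same non-empty positive support. In particular, if the positive support $I$ of $n \in \bZ^3$ is non-empty, then
\begin{equation} \label{eq:orthant}
 \gamma(n) + w \in \scF
 \quad \text{whenever } w_i \ge 0 \text{ for } i \in I \text{ and } w_i \le 0 \text{ for } i \notin I.
\end{equation}

\begin{lmm} \label{lemma:forbidden}
If $S$ is a strong exceptional collection of line bundles on $X$, then $S - S$ does not meet $\scF$.
\end{lmm}

\begin{proof}
Let $z \in \scF$, and let $I$ be the corresponding positive support. Since $\alpha_3 = E_{e_3} + \dots + E_{e_d}$, the class $-z$ is represented by a divisor whose coefficients are negative exactly on $B = \bigcup_{i \in I} V_i$. By Lemma \ref{lemma:faces}, the complex $C_B$ is the join of the boundaries of the simplices on $V_i$ for $i \in I$, which is a non-empty sphere. Hence $\scO(-z)$ has non-zero higher cohomology by Proposition \ref{prop:standard}(2). The set $S - S$ is symmetric, so it cannot contain $z$.
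\end{proof}

From here until Proposition \ref{prop:length}, we suppose that $S$ is a strong exceptional collection of line bundles with $|S| = \rk K_0(X)$.

\begin{lmm} \label{lemma:domain}
The map $S \to \bZ^3 / \Lambda$ is bijective.
\end{lmm}

\begin{proof}
For $n \ne 0$, one of $\gamma(n)$ and $- \gamma(n)$ lies in $\scF$. Hence the map is injective by Lemma \ref{lemma:forbidden}, and bijective by Lemma \ref{lemma:rank}.
\end{proof}

Thus every $x \in \bZ^3$ is written uniquely as
$$
 x = r(x) + \gamma(n(x)), \qquad r(x) \in S, \quad n(x) \in \bZ^3.
$$

\begin{lmm} \label{lemma:step}
Put $\nu = n(x + \beta_j) - n(x)$. Then one of the following holds:
\begin{enumerate}
\item $\nu_j = 0$ and $\nu \le 0$.
\item $\nu_j = 1$ and $\nu \ge 0$.
\end{enumerate}
\end{lmm}

\begin{proof}
The element
\begin{equation} \label{eq:step}
 y = r(x) - r(x + \beta_j) = \gamma(\nu) - \beta_j
\end{equation}
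lies in $S - S$, and has the coefficients $a = \nu$ and $b = \nu - e_j$. If $\nu_j \ne 1$, then $a$ and $b$ have the same positive support, and $y \notin \scF$ implies $\nu \le 0$. If $\nu_j \ne 0$, then $-a$ and $-b$ have the same positive support, and $-y \notin \scF$ implies $\nu \ge 0$. If $\nu_j$ were neither $0$ nor $1$, both would apply and give $\nu = 0$, which is absurd.
\end{proof}

Now define integer-valued functions on $\bZ^3$ by
$$
 g_j(x) = n_j(x) - n_{j-1}(x), \qquad
 \delta_j(x) = g_j(x + \beta_j) - g_j(x).
$$
We have $g_1 + g_2 + g_3 = 0$, and the vector $g = (g_1, g_2, g_3)$ satisfies
\begin{equation} \label{eq:period}
 g(x + p) = g(x) + (1, -2, 1), \qquad
 g(x + q) = g(x) + (1, 1, -2).
\end{equation}
In particular, each $\delta_j$ is invariant under $\Lambda_0 = \bZ p + \bZ q$.

\begin{dfn}
A point $x \in \bZ^3$ is {\em singular} if, for some $j$, the vector $\nu = n(x + \beta_j) - n(x)$ satisfies $\nu \ge 0$ and $\nu_1 + \nu_2 + \nu_3 \ge 3$.
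\end{dfn}

\begin{lmm} \label{lemma:monotone}
If $x$ is not singular, then $\delta_j(x) \ge 0$ for all $j$.
\end{lmm}

\begin{proof}
In the notation of Lemma \ref{lemma:step}, we have $\delta_j(x) = \nu_j - \nu_{j-1}$. This is non-negative in case 1. In case 2 it is negative only if $\nu_{j-1} \ge 2$, and then $x$ is singular.
\end{proof}

The next lemma expresses that $P$ is close to a truncated simplex. Its left-hand side has at least $9 k^2$ terms.

\begin{lmm} \label{lemma:sum}
For every $x \in \bZ^3$, one has
$$
 \sum_{j=1}^3 \sum_{m=0}^{L_j - 1} \delta_j(x + m \beta_j) = 9 \tau.
$$
\end{lmm}

\begin{proof}
Since $\sum_j g_j(x) = 0$, the left-hand side is $\sum_j g_j(x + L_j \beta_j)$. Put $x' = x + L_1 \beta_1$. By \eqref{eq:long} and \eqref{eq:period}, we have
\begin{align*}
 g_2(x + L_2 \beta_2) &= g_2(x') + (8 k - 3 \tau), \\
 g_3(x + L_3 \beta_3) &= g_3(x') - 4 (2 k - 3 \tau).
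\end{align*}
Adding $g_1(x')$ to these and using $\sum_j g_j(x') = 0$, we obtain $9 \tau$.
\end{proof}

\section{Slabs without singular points} \label{section:slab}

In this section we show that the values of $\ell$ at the singular points leave a wide gap. We first exhibit some more elements of $\scF$.

\begin{lmm} \label{lemma:mixed}
If $z \in \bZ^3$ satisfies $z_i \ge h + 38 k$ and $z_j \le h - 38 k$ for some $i$ and $j$, then $z \in \scF$.
\end{lmm}

\begin{proof}
Let $l$ be the remaining index, and let $\epsilon$ be the $l$-th coordinate of $\gamma_i - \gamma_j$. Up to sign, $\epsilon$ is one of $p_3$, $q_1$ and $(p + q)_2$, so that $|\epsilon| \ge k - 3 \tau \ge k / 2$. Choose $(m, m') = (9, 1)$ if $\epsilon > 0$ and $(m, m') = (1, 9)$ if $\epsilon < 0$, and put
$$
 n = e_i + m (e_i - e_j), \qquad n' = e_l + m' (e_i - e_j).
$$
Their positive supports are $\{ i \}$ and $\{ i, l \}$ respectively. Both have coordinate sum $1$ and $\| \cdot \|_1$-norm at most $19$. By \eqref{eq:error}, each of $z - \gamma(n)$ and $z - \gamma(n')$ has a non-negative $i$-th coordinate and a non-positive $j$-th coordinate. Moreover,
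$$
 \gamma(n)_l - \gamma(n')_l = (\gamma_i - \gamma_l)_l + 8 |\epsilon| \ge - 4 k + 4 k = 0.
$$
Hence $z_l \le \gamma(n)_l$ or $z_l \ge \gamma(n')_l$. We apply \eqref{eq:orthant} to $n$ in the former case and to $n'$ in the latter.
\end{proof}

Put $\kappa = \gamma_1 + \gamma_2 + \gamma_3$, which is the anticanonical class, and consider the set
$$
 S^+ = \{ a \in S \mid a - b \ge \kappa - 13 k \sigma \text{ for some } b \in S \}.
$$

\begin{lmm} \label{lemma:top}
If $x$ is singular, then $r(x) \in S^+$.
\end{lmm}

\begin{proof}
Take $j$ and $\nu$ as in the definition of a singular point. By \eqref{eq:step} and \eqref{eq:error},
$$
 r(x) - r(x + \beta_j) \ge \bigl( (\nu_1 + \nu_2 + \nu_3)(h - 2 k) - 1 \bigr) \sigma \ge (3 h - 6 k - 1) \sigma.
$$
On the other hand, \eqref{eq:error} gives $\kappa \le (3 h + 6 k) \sigma$.
\end{proof}

\begin{lmm} \label{lemma:slab}
There is a real number $c$ such that no point $x$ with $c \le \ell(x) < c + 14$ is singular.
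\end{lmm}

\begin{proof}
Take $a, a' \in S^+$ and put $z = a - a'$. Choose $b' \in S$ with $a' - b' \ge \kappa - 13 k \sigma$. If $z \ge 13 k \sigma$, then $a - b' \ge \kappa$, and $a - b' \in \scF$ by \eqref{eq:orthant} for $n = (1, 1, 1)$. This contradicts Lemma \ref{lemma:forbidden}, so that $z_j < 13 k$ for some $j$. Since $13 k \le h - 38 k$ and $z \notin \scF$, Lemma \ref{lemma:mixed} shows that $z_i < h + 38 k$ for every $i$. Therefore
$$
 \ell(z) < (h + 38 k) \, \ell(\sigma) - \frac{h}{L_j}.
$$
Using \eqref{eq:lambda}, $\ell(\sigma) \le 1 / k^2$ and $L_j \le 16 k^2$, we obtain
$$
 \lambda - \ell(z) > \frac{h}{16 k^2} - \frac{40}{k} \ge \frac{250}{16} - \frac{40}{100} > 15.
$$
Thus $\ell(S^+)$, if non-empty, is contained in a closed interval of length less than $\lambda - 15$. For a singular point $x$, we have
$$
 \ell(x) \in \ell(r(x)) + \lambda \bZ \subset \ell(S^+) + \lambda \bZ
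$$
by Lemma \ref{lemma:top}. The complement of the last set contains an interval of length $14$.
\end{proof}

\section{Lengths of strong exceptional collections} \label{section:length}

On the slab given by Lemma \ref{lemma:slab}, the functions $\delta_j$ are non-negative and have a small average. Hence they vanish at most points, in the following sense.

\begin{lmm} \label{lemma:flat}
Let $W$ be a set of at most $12 k$ pairs $(w, j)$, where $j \in \{1, 2, 3\}$ and $w \in \bZ^3$ satisfies $\| w \|_1 \le 6 k$. Then there is a point $x \in \bZ^3$ such that $\delta_j(x + w) = 0$ for all $(w, j) \in W$.
\end{lmm}

\begin{proof}
The functions $\ell$ and $\delta_j$ descend to $\bZ^3 / \Lambda_0$. Take $c$ as in Lemma \ref{lemma:slab}, and for integers $a < b$ put
$$
 T[a, b) = \{ x \in \bZ^3 / \Lambda_0 \mid c + a \le \ell(x) < c + b \}.
$$
This set is finite, since $\Lambda_0$ has rank two and $\ell$ is a non-zero rational linear function. Translation by $L_1 \beta_1$ increases $\ell$ by one, so that $T[a, b)$ has $(b - a) \mu$ elements for a positive integer $\mu$ independent of $a$ and $b$.

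By Lemma \ref{lemma:monotone}, every $\delta_j$ is non-negative on $T[0, 14)$. For $x \in T[0, 13)$, all the points appearing in Lemma \ref{lemma:sum} lie in $T[0, 14)$. Hence for each $j$ we have
$$
 \sum_{x \in T[0, 13)} \sum_{m=0}^{L_j - 1} \delta_j(x + m \beta_j) \le 117 \tau \mu.
$$
The terms are non-negative integers, and every point of $T[1, 13)$ occurs $L_j$ times as $x + m \beta_j$. It follows that $\delta_j$ is non-zero at no more than
$$
 \frac{117 \tau \mu}{L_j} \le \frac{39 \tau \mu}{k^2}
$$
points of $T[1, 13)$.

For $(w, j) \in W$, we have $|\ell(w)| \le 6 k / (3 k^2) < 1$, so that translation by $w$ maps $T[2, 12)$ injectively to $T[1, 13)$. Thus the number of points $x \in T[2, 12)$ which violate at least one of the required equations is at most
$$
 12 k \cdot \frac{39 \tau \mu}{k^2} = \frac{468 \tau}{k} \mu \le \frac{468}{50} \mu < 10 \mu.
$$
Since $T[2, 12)$ has $10 \mu$ elements, one of them satisfies all the equations.
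\end{proof}

\begin{prp} \label{prop:length}
Every strong exceptional collection of line bundles on $X$ has fewer than $\rk K_0(X)$ elements.
\end{prp}

\begin{proof}
Otherwise we are in the situation considered since Lemma \ref{lemma:domain}. Put
$$
 u = k \beta_2, \qquad y = (3 k, k, 0),
$$
so that $p = y - (k - 3 \tau) \beta_3$ and $q = 2 u - (2 k - 3 \tau) \beta_1$. Consider the following seven segments:
\begin{itemize}
\item $[u, y]$, $[2 u, y + u]$ and $[q, 2 u]$, which are parallel to $\beta_1$,
\item $[y, y + u]$ and $[p, p + u]$, which are parallel to $\beta_2$,
\item $[p, y]$ and $[p + u, y + u]$, which are parallel to $\beta_3$.
\end{itemize}
They consist of at most $8 k + 2 k + 2 k$ unit steps, and all their points have $\| \cdot \|_1$-norm at most $6 k$. By Lemma \ref{lemma:flat}, there is a point $x$ such that the function $G_j(w) = g_j(x + w)$ is constant on each of these segments which is parallel to $\beta_j$.

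Put
$$
 D(w) = G_1(w + u) - G_1(w).
$$
The first two segments parallel to $\beta_1$ show that $D(u) = D(y)$. Since $G_1 = - G_2 - G_3$, the segments parallel to $\beta_2$ give
$$
 D(y) = G_3(y) - G_3(y + u), \qquad D(p) = G_3(p) - G_3(p + u),
$$
and the segments parallel to $\beta_3$ show that these two numbers agree. Finally, $D(p) = D(0)$ by \eqref{eq:period}. Thus $D(u) = D(0)$, and
$$
 G_1(2 u) - G_1(0) = D(u) + D(0) = 2 D(0)
$$
is even. On the other hand, the segment $[q, 2 u]$ and \eqref{eq:period} give
$$
 G_1(2 u) - G_1(0) = G_1(q) - G_1(0) = 1.
$$
This is a contradiction.
\end{proof}

Lemma \ref{lemma:faces} and Proposition \ref{prop:length} together prove our main result.

\begin{thm} \label{th:main}
For every $d \ge 3$, the stack $X$ of \S \ref{section:polytope} is a smooth toric Fano Deligne--Mumford stack of dimension $d$ and Picard number three which has no full strong exceptional collection of line bundles.
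\end{thm}

\begin{rem}
The conclusion of Proposition \ref{prop:length} passes from a toric Fano stack $Y$ to $Y \times \bP^1$. Indeed, divide a strong exceptional collection of line bundles on $Y \times \bP^1$ into two parts by the parity of the degree on $\bP^1$. If $(z, 2 m)$ with $m \ge 0$ is the difference of two members of one part, then the K\"unneth formula shows that $\scO(z)$ and $\scO(-z)$ have no higher cohomology, and that $z \ne 0$ if $m > 0$. Hence each part maps injectively to a strong exceptional collection on $Y$. It follows that there are counterexamples of dimension $d$ and Picard number $\rho$ whenever $3 \le \rho \le d$.
\end{rem}

For example, take $d = 3$ and any integer $h \ge 3 \cdot 10^6$. Then $\Delta$ is the octahedron with vertices $e_1, e_2, e_3$ and
\begin{gather*}
 - (h + 107, \ h - 198, \ h), \qquad
 - (h + 106, \ h + 3, \ h - 200), \\
 - (h - 94, \ h + 2, \ h + 1).
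\end{gather*}
All six vertices are primitive, so that $X$ is the canonical stack of a $\bQ$-factorial toric Fano threefold. It has a full exceptional collection by a theorem of Kawamata \cite{Kawamata}, but no tilting bundle on it is a direct sum of line bundles.

\end{document}
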